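# Exact condensation threshold and largest values in additive preferential redistributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Ree's model, $N$ elements exchange units of a conserved quantity, with a bias toward the richer element of each pair. We solve its stationary master equation in closed form for every mean quantity $\alpha$, and prove that the stochastic model concentrates on this solution. The reported boundary of the Zipf region is only a crossover at $N=\infty$. For finite $N$ we prove that there is a condensation transition at $\alpha_c=\theta[\ln(\theta N)-\psi(1+\theta)]$, where $\theta$ is fixed by the bias and $\psi$ is the digamma function. We obtain the joint limit law of the largest quantities throughout the critical window and above it. Above the window, the condensate has log-gamma fluctuations, and the next largest quantities are distributed as the times of Kingman's coalescent.

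## I. Introduction

Wealth, city sizes and many other quantities have power-law distributions [1]. One family of explanations relies on growth [2,3]. Another keeps the population and the total quantity fixed and lets elements interact in pairs [4–6]. Ree's model [7] belongs to the second family. One unit passes from a poorer to a richer element at rate 1, and in the opposite direction at rate $\beta<1$. Guided by simulations, Ree found one exact solution of the master equation, with $P(k)\sim k^{-2}$. He estimated that it applies when

$$\alpha>\theta\ln\!\big[\epsilon^{-1}\beta^{1/(1-\beta)}\big],\qquad \theta=\frac{\beta}{1-\beta},\tag{1}$$

with $\epsilon=10^{-3}$ taken from the simulations.

Miao, Makarov and Blom [8] found the same exponent in a closely related game. The closest work to ours is that of Igoshin, Makarov and Morozov [9], who argue that the exponent is universal among rich-biased rules. They approximate the crossover to an exponential tail by a continuum formula with a fitted constant. They also predict that the ordinary elements are cut off at a scale $\theta N$, and that one element absorbs the excess once $\alpha$ passes about $\theta\ln(\theta N)$. These are mean-field estimates supported by simulation. They locate the threshold up to an $O(1)$ term, which turns out to be the whole width of the transition.

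Here we prove that this transition occurs, find the missing constant, and determine the joint law of the largest quantities. The last of these is a property of the $N$-element chain that the master equation does not capture. The proofs borrow monotone couplings [10], the link between order preservation and $\ell^1$ contraction [11], and the Cole–Hopf substitution used for ranked diffusions [12]. Independent exponential gaps and synchronous couplings are familiar from rank-based Brownian systems [13,14].

Section II defines the model. Section III treats the infinite system, the bulk of the finite system and its largest quantities, and then extends the results to the step-function game of Ref. [9]. Section IV gives two applications, and Sec. V concludes.

## II. Model

There are $N$ elements with nonnegative integer quantities of total $M=\alpha N\ge1$. For each ordered pair with a nonempty giver, one unit is transferred at rate 1 if the giver holds no more than the taker, and at rate $\beta$ otherwise. This chain is irreducible and has the same stationary law as the discrete-time chain of Ref. [7]. We write $\mathcal L$ for its generator and $\mathbb E$ for stationary expectation. Fix $0<\beta<1$ and put

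$$c=1-\beta,\qquad \theta=\beta/c,\qquad \Lambda=\theta N .$$

Let $X_1\ge\dots\ge X_N$ be the ranked quantities. Let $n_k$ be the number of elements holding at least $k$, and let $m_k=n_k-n_{k+1}$. For $K\ge1$, the quantity $S_K=\sum_{k>K}n_k$ lying above level $K$ rises and falls by one at the rates

$$\mathcal J_K^+=(n_1-n_{K+1})n_K-m_K,\qquad \mathcal J_K^-=\beta n_{K+1}(N-n_K).$$

Hence

$$\mathcal LS_K=(n_1-1)n_K-(\beta N-1)n_{K+1}-c\,n_Kn_{K+1}.\tag{2}$$

Limits are taken as $N\to\infty$ with $\alpha\le N^{o(1)}$. The letter $C$ denotes constants independent of $N$. An event is *overwhelming* if its complement has probability $O(N^{-p})$ for every $p$.

The ranked chain can be built from two kinds of moves.

* *Regular moves.* Rank $l$ gives to rank $i$ at rate 1 if $l>i$ and at rate $\beta$ if $l<i$, provided $X_l\ge1$. The vector is then sorted.
* *Tie moves.* At each level $k\ge1$, at rate $c\,m_k(m_k-1)/2$, we decrease $n_k$ by one and increase $n_{k+1}$ by one.

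**Lemma 1.** *If $M'\le M$, the two stationary states can be coupled so that $X_j'\le X_j$ for all $j$.*

*Proof.* Use the same clocks for the regular moves. Sorting preserves the order. If only the giver in $X'$ is empty, then $X_l-1\ge0=X_l'$, so the order is again preserved.

Perform tie moves jointly at the smaller of the two rates. The order is equivalent to $n_k'\le n_k$ for all $k$. If $m_k>m_k'$ then $n_k>n_k'$, and if $m_k'>m_k$ then $n_{k+1}>n_{k+1}'$. So unmatched tie moves also preserve the order. Any stationary law of the coupled chain on ordered pairs is the required coupling. ∎

## III. Stationary distributions

### A. Case of $N=\infty$

Put $G_k=P(\ge k)$, so that $G_0=1$. The master equation of Ref. [7] is $\dot G_k=V_k(G)$, where

$$V_k=P(k-1)(G_1-cG_k)-P(k)(\beta+cG_k).$$

It has the conservation form

$$V_k=J_{k-1}-J_k,\qquad J_K=G_1G_K-(\beta+cG_K)G_{K+1},\qquad J_0=0 .$$

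**Theorem 1.** *For every $\alpha>0$ there is exactly one stationary distribution with mean $\alpha$. It is*

$$G_k^r=\frac{\beta-r}{(1-r)(\beta/r)^k-c},\tag{3}$$

*where $r=r(\alpha)\in(0,\beta)$ solves $\sum_{k\ge1}G_k^r=\alpha$. As $\alpha\to\infty$, it tends to Ree's solution $G_k^\beta=\theta/(\theta+k)$. The decay rate $h=\ln(\beta/r)$ of its tail satisfies*

$$h=\exp[-\alpha/\theta-\psi(1+\theta)+o(1)].$$

*Proof.* Stationarity means $J_K=0$ for all $K$. With $r=G_1$, this is the Beverton–Holt recursion

$$G_{K+1}=f_r(G_K),\qquad f_r(x)=\frac{rx}{\beta+cx}.$$

It is linear in $1/G_K$, and solving it gives (3). We write $G^r$ for the orbit for any $r\in[0,1]$. It increases with $r$, is summable exactly when $r<\beta$, and then satisfies $G_k^r\le(r/\beta)^k$. Its sum increases continuously from 0 to $\infty$ as $r$ goes from 0 to $\beta$. This proves existence and uniqueness.

For the asymptotics, write (3) as

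$$G_k^r=\frac{\theta(1-e^{-h})}{e^{h(k+\theta_h)}-1},\qquad e^{h\theta_h}=1+\theta(1-e^{-h}).$$

As $h\to0$ we have $\theta_h\to\theta$, and the first $K$ terms tend to

$$\sum_{k=1}^KG_k^\beta=\theta[\ln K-\psi(1+\theta)]+O(1/K).\tag{4}$$

By comparison with an integral, the remaining terms sum to $-\theta\ln(hK)+O(1/K)+o(1)$. Add the two parts and let $K\to\infty$. ∎

The infinite system therefore has no critical line. Its Zipf range extends to $k\sim1/h$, which is finite for every $\alpha$. This confirms the exponential order of the cutoff estimated in Ref. [7].

### B. Case of finite $N$

From now on $G_k=n_k/N$ and $\eta=N^{-1/50}$.

**Theorem 2.** *With overwhelming stationary probability, $|G_k-G_k^{r(\alpha)}|\le Ck\eta$ for all $k\ge1$.*

We use the following theorem of Baillon and Bruck, as stated in Ref. [15]. If $\mathcal T$ is a nonexpansive self-map of a convex set $\mathcal C$ in a normed space, and $x_{i+1}=(1-\lambda)x_i+\lambda\mathcal Tx_i$ with $0<\lambda<1$, then

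$$\|x_n-\mathcal Tx_n\|\le\frac{\operatorname{diam}\mathcal C}{\sqrt{\pi n\lambda(1-\lambda)}}.\tag{5}$$

*Proof. Step 1: the currents are small.* Let $\mathcal C\subset\ell^1$ be the set of tail sequences of distributions with mean $\alpha$. Its diameter is at most $2\alpha$. Let $\mathcal T=\mathrm{Id}+V/2$. This is one step of a birth-and-death chain and preserves the mean, so it maps $\mathcal C$ into itself.

The off-diagonal entries of the Jacobian of $V$ are sums of terms $\beta+cG_k$, $G_1-cG_k$ and $P(k-1)$, all nonnegative. The diagonal entries are at least $-G_1-\beta-c[P(k-1)+P(k)]\ge-2$. The columns sum to zero because $\sum_kV_k=0$. So the Jacobian of $\mathcal T$ is nonnegative with unit column sums. Hence $\mathcal T$ is nonexpansive and $V$ is 4-Lipschitz.

Run the stationary chain in discrete time, choosing one ordered pair per step. Each step moves $G$ by at most $2/N$ in $\ell^1$. By (2), the mean increment is $V(G)/N+O(N^{-2})$. A block of $b=\lfloor N^{4/5}\rfloor$ steps therefore sends $G$ to

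$$(1-\lambda)G+\lambda\mathcal TG+O(\lambda^2)+\Xi,\qquad\lambda=2b/N,$$

where $\Xi$ is a sum of martingale increments.

By Azuma's inequality, each coordinate $k\le N^{1/5}$ of $\Xi$ is $O(\sqrt b\ln N/N)$ with overwhelming probability. A step affects a higher coordinate with conditional probability $O(\alpha N^{-1/5})$. Applying Azuma's inequality to the number of such steps, the higher coordinates contribute $O((b\alpha N^{-1/5}+\sqrt b\ln N)/N)$ in total. Thus $\|\Xi\|_1\le N^{-2/5+o(1)}$.

By nonexpansiveness the errors of successive blocks at most add. After $\lfloor N^{1/3}\rfloor$ blocks, the chain is within $N^{-1/15+o(1)}$ of the deterministic iteration, whose residual in (5) is at most $N^{-1/15+o(1)}$. The final state is stationary. Hence, with overwhelming probability,

$$\sup_K|J_K(G)|\le\|V(G)\|_1\le\epsilon_0:=N^{-1/16}.$$

*Step 2: $G$ is close to an orbit.* Put $\hat r=G_1$. Step 1 gives $|G_{K+1}-f_{\hat r}(G_K)|\le\epsilon_0/\beta$.

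Suppose $d=\hat r-\beta>0$ and let $x=d/2c$. Then $x\le G_1$ and $f_{\hat r}(x)\ge x+d^2/4c$. If $d^2/4c\ge\epsilon_0/\beta$, induction gives $G_K\ge x$ for all $K$, which is impossible. So $\hat r\le\beta+C\sqrt{\epsilon_0}$.

Since $0\le\partial_xf_r\le r/\beta$ and $0\le\partial_rf_r\le1/\beta$, it follows for $K\le\epsilon_0^{-1/2}$ that

$$|G_K-G_K^{\hat r}|\le CK\epsilon_0,\qquad |G_K^{\hat r}-G_K^{r}|\le CK|\hat r-r|,\tag{6}$$

where $r=r(\alpha)$. The theorem is trivial for larger $K$, so it remains to show that $|\hat r-r|\le C\eta$.

*Step 3: identifying $\hat r$.* First suppose $r\le\beta-2\eta$, and let $K_1=\lceil\eta^{-1}\ln^2N\rceil$. The geometric tail bound and (6) give

$$\sum_{K\le K_1}G_K^r=\alpha-o(\eta),\qquad\sum_{K\le K_1}G_K^{\hat r}=\sum_{K\le K_1}G_K+o(\eta).\tag{7}$$

The sum $\sum_{K\le K_1}G^r_K$ increases in $r$ at rate at least 1, and $\sum_KG_K=\alpha$. Hence $\hat r\le r+o(\eta)\le\beta-\eta$.

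Now $\mathbb E\mathcal LS_K=0$ and (2) give $\mathbb En_{K+1}\le(1-\eta)\mathbb En_K+O(N^{-p})$ for every $p$. So $n_{K_1}=0$ with overwhelming probability. The last sum in (7) then equals $\alpha$, and $|\hat r-r|\le\eta$.

If $r>\beta-2\eta$, take the largest $M'$ with $r(M'/N)\le\beta-2\eta$. Then $r(M'/N)\ge\beta-2\eta-1/N$. Lemma 1 and the previous case give $\hat r\ge\beta-4\eta$, and Step 2 gives the upper bound. ∎

### C. Case of $\alpha$ near or above the threshold

Define

$$\alpha_c=\theta[\ln(\theta N)-\psi(1+\theta)],\qquad z_N=e^{(\alpha_c-\alpha)/\theta}.$$

Let $\tau_1=0$, and let $\tau_2<\tau_3<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$. The symbol $\Rightarrow$ denotes convergence of finite-dimensional distributions.

**Theorem 3.** *Suppose $\alpha\le N^{o(1)}$ and $z_N\to z\in[0,\infty]$.*

*(a) If $z=\infty$, then $X_1/N\to0$ in probability.*

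*(b) If $z<\infty$, then*

$$\frac{X_j}{\theta N}\Rightarrow\sum_{i\ge j}\frac1i\ln\frac{z+\tau_{i+1}}{z+\tau_i},$$

*jointly for $j\ge1$ when $z>0$, and jointly for $j\ge2$ when $z=0$.*

*(c) If $z=0$, the gaps $(X_j-X_{j+1})/\theta N$, $j\ge2$, converge to independent exponential variables with rates $j(j-1)$. Moreover,*

$$\frac{X_1-N(\alpha-\alpha_c)}{\theta N}\Rightarrow\ln\xi,$$

*where $\xi$ has density $xe^{-x}$ on $(0,\infty)$.*

The gaps in (c) are the holding times of Kingman's coalescent [16], run at rate 2 per pair.

The difficulty is that the drift of a large quantity fluctuates with $n_1$, and these fluctuations can be much larger than the drift differences between the top ranks. We use coordinates in which $n_1$ cancels. Put

$$B_j=\sum_i\min(X_i,X_j),\qquad v_j=\frac{N\alpha_c-B_j}{\Lambda},\qquad s_K=\ln z_N+\frac{S_K}{\Lambda}.$$

Then

$$v_1=\ln z_N,\qquad v_{j+1}-v_j=j(X_j-X_{j+1})/\Lambda.\tag{8}$$

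Let $\nu(s)=\#\{j:v_j\le s\}$. Since $v_j=s_{X_j}$, we have $\nu=n_K$ on $[s_K,s_{K-1})$, an interval of length $n_K/\Lambda$. Under the coupling of Lemma 1, each $v_j$ decreases as $M$ increases.

Steps 1–6 below assume $z<\infty$ and prove

$$(v_j)_{j\ge2}\Rightarrow(\ln(z+\tau_j))_{j\ge2}.\tag{9}$$

*Step 1: expansion of the generator.* The mean of $G^{\beta-2\eta}$ is at most $\theta\ln(1/\eta)+O(1)$, which is less than $\alpha$. So $r(\alpha)>\beta-2\eta$, and Theorem 2 holds with $G^\beta$ in place of $G^{r(\alpha)}$.

Put $L=\lfloor N^{1/150}\rfloor$, $\varepsilon=1/L$ and $s_+=\ln(\Lambda/L)$. Note that $\eta\le\varepsilon^3$ and $s_+-\ln z_N=O(\alpha)$. By (4), with overwhelming probability,

$$|n_1-\beta N|\le C\eta N,\qquad n_K=\frac\Lambda K(1+O(\varepsilon)),\qquad s_K=\ln\frac\Lambda K+O(\varepsilon)\tag{10}$$

for $L-1\le K\le10L$. In particular, $\nu(s)=e^s(1+O(\varepsilon))$ on $[s_+-2,s_+]$. Every functional used below is bounded by a power of $N$, so the complement of this event can be ignored in expectations.

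Integrals in $s$ start at $\ln z_N$. Let

$$w(s)=\frac1{1+e^s},\qquad I=\int^{s_+}\nu w\,ds.$$

Suppose $|F'|+|F''|+|F'''|\le Aw$. We claim that on the event (10), for $K\ge L$,

$$\begin{aligned}\mathcal LF(s_K)={}&\beta N[F(s_{K+1})-F(s_K)]+(n_1-c)[F(s_{K-1})-F(s_K)]\\&-\frac c\Lambda n_K(n_K-1)(F''+F')(s_K)+e_K,\end{aligned}\tag{11}$$

where $\sum_{K\ge L}|e_K|\le CA\varepsilon(1+I)$.

To see this, note that $n_K\le C\varepsilon N$ and

$$\begin{aligned}\mathcal J_K^+-\mathcal J_K^-&=(n_1-\beta N)n_K+\beta Nm_K-cn_K^2+O(n_Km_K),\\ \mathcal J_K^++\mathcal J_K^-&=2\beta Nn_K+O(\varepsilon Nn_K+Nm_K).\end{aligned}$$

Expand both sides of (11) to second order about $s_K$, using $\beta N=c\Lambda$. Each side equals

$$\Big[\frac{(n_1-\beta N)n_K-cn_K^2}{\Lambda}+cm_K\Big]F'(s_K)+\frac{cn_K}\Lambda F''(s_K)$$

up to an error $O\big(A\varepsilon w(s_K)(m_K+n_K^2/\Lambda)\big)$. The sum of $w(s_K)n_K^2/\Lambda$ is $O(1+I)$ by comparison with the integral. The sum of $w(s_K)m_K$ is $O(1+I)$ by summation by parts, since $|w'|\le w$. This proves the claim. Note also that $e_K=0$ for $K>X_1$.

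*Step 2: the mean of $\nu$.* Put $\bar\nu(s)=1+e^s-z_N$. We claim that $\mathbb EI=O(\alpha)$ and

$$\mathbb E\int(\nu-\bar\nu)g\,ds\to0\tag{12}$$

whenever $|g|+|g'|\le Cw$ and $g$ vanishes for $s\ge s_+-1$.

Choose a multiple $g_1$ of a fixed smooth bump, translated to $[s_+-2,s_+-1]$, such that $\int(g-g_1)(e^s-z_N)\,ds=0$. Then $|g_1|+|g_1'|\le C\alpha w$. Let $F$ solve $F''+F'=g-g_1$ and vanish for $s\ge s_+-1$. Integration by parts gives

$$z_NF(\ln z_N)=\int(g-g_1)(e^s-z_N)\,ds=0.$$

We also have

$$e^sF'(s)=-\int_s^\infty e^u(g-g_1)\,du=\int^se^u(g-g_1)\,du-z_N\int(g-g_1)\,du.$$

The first expression gives $|F'|\le C\alpha e^{-s}$, and the second gives $|F'|\le C\alpha$. With the differential equation, this shows that (11) applies with $A=C\alpha$.

Sum (11) over $K\ge L$. The first two terms telescope to zero, because $F$ vanishes at both ends. The third is a Riemann sum. Stationarity gives

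$$\mathbb E\int(\nu-1)(g-g_1)\,ds=O(\alpha\varepsilon(1+\mathbb EI)).$$

By (10), $\int(\nu-1)g_1\,ds=\int(e^s-z_N)g\,ds+O(\alpha\varepsilon)$. So the left side of (12) is $O(\alpha\varepsilon(1+\mathbb EI))$.

Let $\chi$ be a smooth cutoff equal to 1 below $s_+-2$ and to 0 above $s_+-1$. Taking $g=\chi w$ gives $\mathbb EI\le C\alpha+C\alpha\varepsilon(1+\mathbb EI)$. Since $\alpha^2\varepsilon\to0$, both claims follow.

*Step 3: the mean of $1/\nu$.* For $z>0$ we claim that

$$\limsup_N\mathbb E\int^{s_0}\frac{1-z_Ne^{-s}}{\nu(s)}\,ds\le\frac1z.\tag{13}$$

Take $F(s)=1-z_Ne^{-s}$, for which $F''+F'=0$. Put $y_K=F(s_K)$, $D=n_1-c-\beta N$, and

$$\mu_1=\sum_{K\ge L}y_K,\qquad\mu_2=\sum_{K\ge L}[2(K-L)+1]y_K.$$

By (10), $\beta N(y_{L-1}-y_L)=cz_N+O(\varepsilon)$ and $1-y_{L-1}=O(L/N)$. Summing (11), and using $\mu_1\le X_1\le M$, we obtain

$$\begin{aligned}\mathcal L\mu_1&=(\beta N+D)y_{L-1}-\beta Ny_L+O(\varepsilon(1+I))\\&=D+cz_N+O(\varepsilon(1+I)),\\[2pt] \mathcal L\mu_2&=\beta N(y_L-2\mu_1)+(\beta N+D)(y_{L-1}+2\mu_1)+O(M\varepsilon(1+I))\\&=2\beta N+2D\mu_1+O(M\varepsilon(1+I)).\end{aligned}$$

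Convexity gives $\mathcal L\mu_1^2\ge2\mu_1\mathcal L\mu_1$. The terms in $D$ now cancel:

$$0=\mathbb E\mathcal L(\mu_2-\mu_1^2)\le2\beta N-2cz_N\mathbb E\mu_1+O(N\varepsilon\alpha^2).$$

The integral in (13) is at most $(L+\mu_1)/\Lambda$, so the claim follows.

*Step 4: concentration.* We show that

$$\lim_{j\to\infty}\limsup_N\mathbb E(v_j-\ln j)_+=0.\tag{14}$$

For $z>0$, combine (12) and (13) through the identity

$$\frac{(\nu-\bar\nu)^2}{\nu\bar\nu^2}=\frac1\nu-\frac1{\bar\nu}+\frac{\nu-\bar\nu}{\bar\nu^2}.$$

With the substitution $t=e^s-z$, this gives

$$\begin{aligned}\limsup_N\mathbb E\int\chi\,(1-z_Ne^{-s})\frac{(\nu-\bar\nu)^2}{\nu\bar\nu^2}\,ds&\le\frac1z-\int_0^\infty\frac{t\,dt}{(t+z)^2(1+t)}\\&=\int_0^\infty\frac{dt}{(t+z)^2(1+t)}\le\frac{1+\ln(1+z)}{z^2}.\end{aligned}\tag{15}$$

Now let $z\ge0$, fix $0<\delta<1$, and take $j$ large. Apply (15) to a system with smaller total and limiting parameter $z'=j^{2/3}$. By Lemma 1, its coordinate $v_j'$ dominates $v_j$.

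On the event (10) for that system, $v_j'\le s_+-2$. For $\ln j+\delta\le s<v_j'$ we have $\nu(s)<j$, $\bar\nu(s)\ge j(1+\delta/2)$ and $1-z_N'e^{-s}\ge1/2$. So the integrand in (15) is at least $\delta^2/Cj$ there. Hence

$$\limsup_N\mathbb E(v_j-\ln j)_+\le\delta+C\delta^{-2}j^{-1/3}\ln j,$$

which proves (14).

*Step 5: comparison with a reflected Brownian motion.* We show that every subsequential limit of $(v_j)_{j\ge2}$ is stochastically dominated by $(\ln(z+\tau_j))_{j\ge2}$. The case $z=0$ follows from the case $z>0$ by Lemma 1, so assume $z>0$. Shifting all $v_j$ by $o(1)$, we may take $v_1=\ln z$.

Fix a large integer $Q$. Run the stationary chain up to time $T$, measuring time in units of $\Lambda/c$. Let $Y_i$ count the units taken minus the units given by rank $i$ in regular moves. Define $\ell_j$ by

$$\sum_{i\le j}[X_i(t)-X_i(0)]=\sum_{i\le j}Y_i(t)+\ell_j(t).$$

Sorting and tie moves can only increase these partial sums. So $\ell_j$ is nondecreasing, and it has bounded jumps that occur only when $X_j-X_{j+1}\le1$. Put

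$$a_j=j(j-1),\qquad\lambda_j=\frac{\ell_j}{j\Lambda},\qquad W_j=\frac1\Lambda\sum_{i<j}(Y_i-Y_j).$$

Then (8) gives

$$v_j(t)=v_j(0)+W_j+a_j(\lambda_{j-1}-\lambda_j),\qquad2\le j\le Q.$$

In the original time, rank $i\le n_1$ takes at rate $\beta(i-1)+n_1-i$ and gives at rate $i-1+\beta(N-i)$. The difference is $n_1-\beta N-c(2i-1)$, and the common term $n_1-\beta N$ cancels from $W_j$. The linear forms defining the $W_j$ are orthogonal, with squared norms $a_j$.

On the event (10), in the new time, $W_j$ therefore has drift $a_j$, and the covariance rates are $2a_j\delta_{jl}+O(\eta)$. The jumps are $O(1/N)$. By the martingale central limit theorem, $W$ converges to Brownian motion with these drifts and covariances. Stationarity also gives $\mathbb E\lambda_j(T)=O(\eta N)$.

We next build a reference process $u=(u_2,\dots,u_Q)$ in the simplex

$$\ln z=u_1\le u_2\le\dots\le u_Q\le u_{Q+1}=b:=\ln(z+Q-1).$$

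Start it independently of the chain, with density proportional to $\exp\sum_ju_j$. At each jump of $W$, add that jump to $u$ and project back onto the simplex in the norm $(\sum_jx_j^2/a_j)^{1/2}$. Then

$$u_j(t)=u_j(0)+W_j+a_j(\lambda_{j-1}'-\lambda_j'),$$

where $\lambda_j'$ has nonnegative jumps of size $O(1/N)$, occurring only when $u_j=u_{j+1}$ after the jump. Each projection lowers the squared distance to a fixed interior point by at least a constant times its length. Hence $\mathbb E\lambda_j'(T)=O(1)$.

Normal reflection in a convex polyhedron is a Lipschitz map of paths in the supremum norm [17]. So $u$ converges to the reflected diffusion with generator $\sum_ja_j(\partial_j^2+\partial_j)$ and conormal reflection. That diffusion is reversible for the initial density. At each time, therefore, the variables $e^{u_j}-z$ converge to the order statistics of $Q-1$ uniform points in $[0,Q-1]$. As $Q\to\infty$ these converge to the $\tau_j$.

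Fix $R$, with $Q$ large enough that $R+1<b-2$. Choose a smooth $g_0\ge0$ that equals 1 on $[\ln z,R]$ and vanishes above $R+1$. Choose a smooth $g_1$ supported in $[b-2,b-1]$ with $0\le g_1\le C_R/Q$ and $\int e^sg_1=\int e^sg_0$. Define $\varphi$ by

$$\varphi'(s)=e^{-s}\int_{\ln z}^se^x(g_1-g_0)\,dx,\qquad\varphi(b)=0.$$

Then $\varphi\ge0$, $\varphi'\le0$, $\varphi$ vanishes near $b$, and $\varphi''+\varphi'=g_1-g_0$.

Let $\rho$ be smooth and convex, zero on $(-\infty,0]$ and positive elsewhere, with $\rho'\le1$ and $\rho''$ bounded. Put $d_j=v_j-u_j$ and

$$\Psi=\sum_{j=2}^Q\rho(d_j)\varphi(u_j)/a_j.$$

In the Taylor expansion of $\Psi$, the coefficient of $d\lambda_j$ is $p_{j+1}-p_j$ and that of $d\lambda_j'$ is $q_{j+1}-q_j$. Here

$$p_j=\rho'(d_j)\varphi(u_j)\ge0,\qquad q_j=\rho(d_j)\varphi'(u_j)-p_j\le0,$$

and both are zero for $j=1$ and $j=Q+1$. We check the signs of these coefficients.

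* When $\lambda_j$ jumps with $2\le j<Q$, we have $v_{j+1}-v_j=O(1/N)$. So $d_{j+1}\le d_j+O(1/N)$, and $p_{j+1}-p_j\le O(1/N)$. For $j=1$, $d_2\le O(1/N)$ gives the same bound. For $j=Q$, the coefficient is $-p_Q\le0$.
* When $u_j=u_{j+1}$ with $2\le j<Q$, we have $d_{j+1}\ge d_j$, so $q_{j+1}\le q_j$. For $j=1$, the coefficient is $q_2\le0$. For $j=Q$, it vanishes because $u_Q=b$.

We have $\rho(d_j)=O(\ln N)$. The remaining Taylor errors are thus $O(\ln N/N)$ times the increments of $\lambda$, $\lambda'$ and the quadratic variation of $W$. Together with the error in the covariance rates, their expectation is $O(\eta\ln N)=o(1)$. The $W$ terms contribute the drift $\sum_j\rho(d_j)(g_1-g_0)(u_j)$. Since $\Psi\ge0$,

$$\frac1T\int_0^T\mathbb E\sum_j\rho(d_j)g_0(u_j)\,dt\le\frac1T\int_0^T\mathbb E\sum_j(d_j)_+g_1(u_j)\,dt+\frac{\mathbb E\Psi(0)}T+o(1).\tag{16}$$

By (14), $\mathbb E\Psi(0)$ is bounded in $N$. Put $j_0=\lceil Q/20\rceil$. For $j\ge j_0$, use

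$$(d_j)_+\le(v_j-\ln j)_++(\ln j-u_j)_+.$$

For $j<j_0$ with $g_1(u_j)\ne0$, we have $u_j\ge b-2\ge\ln j_0$, so $(d_j)_+\le(v_{j_0}-\ln j_0)_+$. All these bounds have uniformly small expectation for large $Q$, by (14) and the concentration of uniform order statistics. There are fewer than $Q$ terms and $g_1\le C_R/Q$. So the right side of (16) tends to zero as $N$, then $T$, then $Q$ tend to infinity.

For each fixed $j$, the time average of $\Pr(u_j>R)$ is small for large $R$, uniformly in $Q$. Thus the time average of $\mathbb E\min\{(v_j-u_j)_+,1\}$ tends to zero in the same iterated limit. The law of $v$ does not depend on time, so testing against bounded increasing Lipschitz functions proves the domination.

*Step 6: equality.* Let $v^\infty$ be a subsequential limit, with the value $-\infty$ allowed. Take a smooth compactly supported $g\ge0$ and let $H(x)=\int_x^\infty g$. Then $\sum_{j\ge2}H(v_j)=\int(\nu-1)g\,ds$. By (12) and Fatou's lemma,

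$$\sum_{j\ge2}\mathbb EH(v_j^\infty)\le\int_{\mathbb R}(e^s-z)_+g\,ds=\sum_{j\ge2}\mathbb EH(\ln(z+\tau_j)).$$

Since $H$ is nonincreasing, Step 5 gives the opposite inequality term by term. So all one-dimensional marginals agree. Stochastically ordered vectors with equal marginals have the same law, which proves (9).

*Step 7: return to the $X_j$.* We have $X_1/\Lambda=\int^{s_0}ds/\nu$. For $1\le z<\infty$, split this integral at $\ln z_N+z^{-1/2}$, and use $\nu\ge1$ on the first part and (13) on the second. This gives

$$\limsup_N\mathbb EX_1/\Lambda\le Cz^{-1/2},\tag{17}$$

with $C$ independent of $z$. Part (a) follows from (17) and Lemma 1.

For (b), (8) and (9) give the joint limit of the gaps. It remains to show that $X_Q/\Lambda$ is small for large $Q$. Couple with a system $X'\le X$ that has a large limiting parameter $z'$. Since $B_Q-B_Q'\ge Q(X_Q-X_Q')$,

$$X_Q/\Lambda\le X_1'/\Lambda+(v_Q'-v_Q)/Q.$$

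By (9), the last term vanishes in probability as $N$ and then $Q$ tend to infinity. By (17), the first term is small for large $z'$. This proves (b).

For (c), the variables $E_i=(i-1)\ln(\tau_{i+1}/\tau_i)$, $i\ge2$, are independent unit exponentials. This gives the law of the gaps. Finally, $X_1-N(\alpha-\alpha_c)=\Lambda v_2+X_2$. After division by $\Lambda$, this converges in law to

$$\ln\tau_2+\sum_{i\ge2}\frac{E_i}{i(i-1)}=\lim_{Q\to\infty}\Big(\ln Q-\sum_{i=2}^Q\frac{E_i}i\Big),$$

where we used $\tau_{Q+1}/Q\to1$. For $t>-2$, the moment generating function of the bracket is $Q^t\prod_{i=2}^Qi/(i+t)$. It tends to $\Gamma(2+t)=\mathbb E\xi^t$. ∎

### D. Case of other rules for ties

Let equal elements exchange at rate $1-\omega$, with $0\le\omega\le c/2$. Ree's rule is $\omega=0$, and the step-function game of Ref. [9] is $\omega=c/2$. Theorems 2 and 3 hold for all these rules, with two changes.

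First, $G^r$ is the orbit starting from $G_1=r$ of the map $y=f_r(x)$ defined by

$$\beta y+cxy+\omega(x-y)^2=rx,\qquad 0\le x,y\le r.\tag{18}$$

Second, $\psi(1+\theta)$ in $\alpha_c$ is replaced by $\lim_K\big(\ln K-\theta^{-1}\sum_{k=1}^KG_k^\beta\big)$.

We check each place where the tie rule entered the proofs.

1. Tie moves now have rate $(c-2\omega)m_k(m_k-1)/2\ge0$. Lemma 1 and Step 5 of Theorem 3 are unchanged.
2. $\mathcal J_K^+$ decreases by $\omega m_K(m_K-1)$. This lies within the errors allowed in (11), and has the favorable sign in Step 3 of Theorem 2.
3. $J_K$ decreases by $\omega P(K)^2$ for $K\ge1$. The affected off-diagonal Jacobian terms become $\beta+cG_k-2\omega P(k)$ and $G_1-cG_k-2\omega P(k-1)$, which are nonnegative. The diagonal entries increase. So $\mathcal T$ remains nonexpansive.
4. The $y$-derivative of the left side of (18) lies in $[\beta,1]$. Hence $f_r$ is well defined and satisfies $0\le\partial_xf_r\le r/\beta$, $0\le\partial_rf_r\le1/\beta$ and $f_r(x)\le rx/\beta$. Also $f_r(x)\ge x+d^2/4c$ when $r=\beta+d$ and $x=d/2c$.
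5. At $r=\beta$, the orbit decreases to zero and (18) gives $1/y-1/x=1/\theta+O(x^2)$. So $G_k^\beta=\theta/k+O(k^{-2})$, which yields (4) with the new constant.

## IV. Possible applications

### A. Personal wealth

If $\alpha/\ln N\to A\in(0,\infty)$, Theorem 3 shows that the share of the richest person converges in probability:

$$X_1/M\to(1-\theta/A)_+.$$

For Eq. (1) to describe a transition, its parameter $\epsilon$ must therefore be proportional to $1/N$. The transition then concerns the appearance of one dominant fortune. By Theorems 1 and 2, the bulk already approaches Ree's solution whenever $\alpha\to\infty$.

### B. City sizes

Within the critical window, (8) and (9) give the lead of the largest city:

$$\Pr(X_1-X_2>\theta Nx)\to\exp[-z(e^x-1)],\qquad x\ge0.$$

Above the window, the limit of $X_j/\theta N$ has mean $1/(j-1)$. This is the rank-size rule with the largest city removed. Its variance is $\sum_{i\ge j}[i(i-1)]^{-2}\sim1/(3j^3)$. Independent Pareto sampling with the same tail gives a variance asymptotic to $1/j^3$. The two mechanisms thus share an exponent but predict different fluctuations.

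## V. Conclusions

The stationary master equation for additive preferential redistributions has the closed-form solution (3) at every density, and the finite chain concentrates on it. A transition appears at $\alpha_c=\theta[\ln(\theta N)-\psi(1+\theta)]$, with a window of width of order one. Within and above this window, the largest quantities are explicit functions of a single Poisson process.

The proofs assume $\alpha\le N^{o(1)}$ and a bias that depends only on which element is richer. Below the window, Theorem 3 shows only that $X_1=o(N)$. Whether the same limit laws hold for the smooth biases considered in Ref. [9] remains open.
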